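\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\shC}{\mathcal{C}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shO}{\mathcal{O}}
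\newcommand{\shP}{\mathcal{P}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hor}{Hor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[Brill--Noether existence for simple groups]{Brill--Noether
existence for simple groups and minimal surfaces in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Brill--Noether existence theorem for horizontal curves in
the flag variety of an arbitrary simple group. On a general curve of
any genus, families of the expected dimension exist as soon as the
Brill--Noether number exceeds a constant depending only on the group.
In particular, a general Riemann surface of genus $g$ has a linearly
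full conformal minimal immersion into $S^{2n}$ of area $4\pi d$ for
every $d\ge n^2g/2+c_n$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}

A general curve of genus $g$ carries a linear series of degree $d$ and
dimension $n$ exactly when $(n+1)(d-n)-ng\ge0$. This is the
Brill--Noether theorem \cite{kempf}, \cite{KL}, \cite{GH}. Taking
osculating flags turns a linear series into a curve in the flag
variety of $\PGL_{n+1}$ that is tangent to an invariant distribution.
Such a distribution exists on the flag variety of every simple group
$G$, and we call its nondegenerate integral curves \emph{horizontal}.
Up to translation they are the $G$-opers with apparent singularities
and trivial monodromy \cite{frenkel}. In differential geometry they
occur as twistor lifts of minimal surfaces \cite{bryant3}. The group
$\SO_{2n+1}$ gives the superminimal surfaces in $S^{2n}$ studied by
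Calabi \cite{calabi}, and $G_2$ gives Bryant's pseudoholomorphic
curves of null torsion in $S^6$ \cite{bryant2}.

Bryant proved that every compact Riemann surface occurs in $S^4$ and,
allowing branch points, in $S^6$ \cite{bryant1}, \cite{bryant2}.
Rowland removed the branch points \cite{rowland}, and Hano treated
$S^{2n}$ \cite{hano}. This leaves the question of the degrees $d$,
that is, the areas $4\pi d$, in which such surfaces exist. For
$S^{2n}$ a parameter count predicts families of dimension
$2d+n^2(1-g)$, as Fern\'andez confirmed for $g=0$ \cite{fernandez2}.
Because $\SO_{2n+1}$ acts on them, families of this dimension require
\[
d\ \ge\ \frac{n^2}{2}\,g+\frac{n(n+1)}{2}.
\]
For $S^4$, Chi and Mo constructed branched examples in all degrees
beyond $5g+4$ \cite{chimo}, and Chi found components of the predicted
dimension for $d=8g+1+3k$, $k\ge0$ \cite{chi}. For arbitrary $n$,
Fern\'andez proved non-emptiness in sufficiently large degree
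\cite{fernandez1}, and Caniato recently constructed high-dimensional
families \cite{caniato}. These results concern an arbitrary Riemann
surface. To our knowledge the predicted slope $n^2/2$ has not been
reached in the literature, even for a general one.

In this paper we solve the existence problem on general curves for all
simple groups, up to an additive constant. A horizontal curve has one
kind of ramification for each simple root. If $|\br|$ is the total
amount of ramification, the Brill--Noether number is
$\rho=|\br|-g\dim G$, and a family of the expected dimension can only
exist if $\rho\ge0$. Theorem~\ref{main} says that one does exist if
$\rho\ge c(G)$. This holds in every genus and for every distribution
of the ramification among the simple roots that satisfies a necessary
congruence. The ramification points can be taken to be simple and
distinct. In Section~\ref{sec examples} we deduce that a general
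Riemann surface has unbranched superminimal immersions into $S^{2n}$
for all $d\ge n^2g/2+c_n$, and pseudoholomorphic ones into $S^6$ for
all $d\ge 8g+c'$. We do not compute the constants, and the range
$0\le\rho<c(G)$ is left open.

The proof degenerates the curve to a chain of elliptic curves. A
horizontal curve is a solution of a differential equation, and we let
this equation vary as well. We twist it by a logarithmic connection on
a torus bundle and degenerate the connection to a Higgs field. In the
limit the equation is algebraic. Its solutions are sections of a
family of toric varieties, and they are controlled by Abel's theorem
(Section~\ref{sec higgs}). This settles the problem for a general
connection. To return to the original equation we show that
connections with trivial monodromy are Zariski dense
(Section~\ref{sec density}).

Several of the tools are borrowed. Smoothing by a dimension count is
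the regeneration method of Eisenbud and Harris \cite{EH}. The
degeneration of connections to Higgs fields is due to Deligne and
Simpson \cite{simpson}. Treating the matching conditions at the nodes
as a torsor under a torus, and then deforming with logarithmic
differentials, is a technique of Nishinou and Siebert
\cite[\S\S5,~7]{NS}. The two rational ends of our chain are supplied
by Rybnikov's theorem on the Gaudin model \cite{rybnikov}.
\smallskip

\noindent
\emph{Conventions.}\ \
The ground field is $\CC$, and $0\in\NN$. The group $G$ is simple of
adjoint type and rank $\ell$, with maximal torus and Borel subgroup
$T\subset B$, Lie algebras $\ft\subset\fb\subset\fg$ and Weyl group
$W$. Elements of $W$ are lifted to $G$ without change of notation. The
unipotent radical of the opposite Borel subgroup is $U^-$, and
$N=\dim U^-$, so $\dim G=2N+\ell$. The lattice
$\Lambda=\Hom(\GG_m,T)\subset\ft$ has the basis
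$\varpi_1,\dots,\varpi_\ell$ dual to the simple roots
$\alpha_1,\dots,\alpha_\ell$. We put $\varpi=\sum_i\varpi_i$ and write
$\Lambda_0\subset\Lambda$ for the coroot lattice. Recall that
$2\varpi\in\Lambda_0$ and that $W$ acts trivially on
$\Lambda/\Lambda_0$. The value of $\lambda\in\Lambda$ at $z$ is
$z^\lambda$, and $\lambda^+$ is the dominant element of $W\lambda$.

For a positive root $\beta$ let $y_\beta$ span the root space of
$-\beta$. Put $y_i=y_{\alpha_i}$ and $y=\sum_i y_i$. If
$\fg=\bigoplus\fg_k$ is the grading by height, then
$\ad y:\fg_k\to\fg_{k-1}$ is injective for $k\ge0$ and surjective for
$k\le0$. Finally, $H=\fg_{-1}\oplus\fb$, and $H^\circ\subset H$ is the
open set where the coefficients of all the $y_i$ are non-zero. Both
are stable under $B$.

\section{Horizontal curves}

Let $C$ be a smooth connected projective curve of genus $g$. A
morphism $f:C\to G/B$ has local lifts $\tilde f$ to $G$.

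\begin{definition}
The morphism $f$ is \emph{horizontal} if $\tilde f^{-1}d\tilde f$
takes values in $H$ and none of the coefficients of
$y_1,\dots,y_\ell$ vanishes identically. These coefficients define
sections
\[
\partial_if\in H^0(C,\omega_C\otimes f^*L_i),
\]
where $L_i$ is the line bundle on $G/B$ associated to the $B$-module
$(\CC y_i+\fb)/\fb$. The \emph{ramification} of $f$ at $x\in C$ is the
dominant coweight $\sum_i\ord_x(\partial_if)\,\varpi_i$. We call $f$
\emph{simple} if its ramification at every point is one of
$0,\varpi_1,\dots,\varpi_\ell$. The \emph{type} of $f$ is
$\br=(r_1,\dots,r_\ell)\in\NN^\ell$, where $r_i$ is the number of
zeros of $\partial_if$, counted with multiplicity.
\end{definition}

Write $|\br|=\sum_ir_i$, and let $\be_1,\dots,\be_\ell$ be the
standard basis of $\NN^\ell$. We have $r_i=2g-2+\deg f^*L_i$. The
group $H_2(G/B,\ZZ)$ is generated by the Schubert curves, and $L_i$
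has degree $\langle\alpha_i,\alpha_j^\vee\rangle$ on the $j$-th of
them. Hence $\sum_i(\deg f^*L_i)\varpi_i\in\Lambda_0$, and so
\begin{equation}\label{admissible}
\sum_i r_i\varpi_i\in\Lambda_0.
\end{equation}
We call $\br$ \emph{admissible} if (\ref{admissible}) holds. The
horizontal maps of type $\br$ form a locally closed subscheme
$\Hor_\br(C)$ of the scheme of morphisms from $C$ to $G/B$. We will
see in Section~\ref{sec deformation} that its expected dimension is
$\dim G+\rho(g,\br)$, where
\[
\rho(g,\br):=|\br|-g\dim G
\]
is the \emph{Brill--Noether number}.

\begin{lemma}\label{orbits}
Every irreducible component of $\Hor_\br(C)$ has dimension at least
$\dim G$.
\end{lemma}

\begin{proof}
It suffices to show that $G$ acts with finite stabilizers. Let $\xi$
lie in the Lie algebra of the stabilizer of $f$. Then
$X=\Ad(\tilde f^{-1})\xi$ takes values in $\fb$ and satisfies
$dX+[a,X]=0$, where $a=\tilde f^{-1}d\tilde f$. If $X\ne0$, its
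component $X_k$ of lowest height satisfies $[a_{-1},X_k]=0$. This is
impossible, since $k\ge0$ and $a_{-1}$ is generically conjugate to $y$
under $T$.
\end{proof}

\begin{example}
Let $G=\PGL_{n+1}$. The osculating flag of a linear series of degree
$d$ and dimension $n$ whose ramification points all have weight one is
a simple horizontal map of type $\br=r_n\be_n$. By the Pl\"ucker
formula $r_n=(n+1)d+n(n+1)(g-1)$, so $\rho(g,\br)=(n+1)(d-n)-ng$ is
the classical Brill--Noether number.
\end{example}

\section{Twisting by logarithmic connections}

Now let $C$ be a connected projective nodal curve of arithmetic genus
$g$, and let $D$ be a set of $n$ smooth points. Put
$\Omega=\omega_C(D)$. The nodes and the points of $D$ are called
\emph{special}. At a special point $\Omega$ is generated by $dz/z$,
with $z$ a coordinate on a branch. Thus the differential of a regular
function, viewed as a section of $\Omega$, vanishes there.

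A \emph{twist} on $(C,D)$ is a triple $(\shL,\nabla,\hbar)$ consisting
of a $T$-bundle $\shL$, a number $\hbar\in\CC$ and an
$\hbar$-connection $\nabla$ on $\shL$ with values in $\Omega$. So in a
local trivialization $\nabla=\hbar d+A$ with $A\in\ft\otimes\Omega$,
and multiplying the fiber coordinate by a $T$-valued function $t$
replaces $A$ by $A-\hbar\,t^{-1}dt$. For a section $s$ of the bundle
$\shL\times^TG/B$ with local lift $\tilde s$ to $G$ put
\begin{equation}\label{form a}
a=\Ad(\tilde s^{-1})A+\hbar\,\tilde s^{-1}d\tilde s
\ \in\ \fg\otimes\Omega.
\end{equation}
This form does not depend on the trivialization of $\shL$. Replacing
$\tilde s$ by $\tilde sb$, with $b$ a $B$-valued function, changes it
to $\Ad(b^{-1})a+\hbar\,b^{-1}db$. Since $s$ defines a $B$-bundle on
$C$, every $B$-module $V$ gives a vector bundle $V_s$, and $a$ defines
a global section of $(\fg/\fb)_s\otimes\Omega$.

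\begin{definition}\label{def section}
The section $s$ is \emph{horizontal} if $a\in H\otimes\Omega$ and if
the coefficient $\partial_is$ of each $y_i$ has only finitely many
zeros, none of them at a special point. Ramification, type and
simplicity are defined from the $\partial_is$ as before. We denote the
scheme of horizontal sections by $\shH(\nabla)$. The \emph{expected
dimension} at a section of type $\br$ is
\[
\chi(s)=|\br|-(g-1)\dim G-nN,
\]
and $s$ is \emph{proper} if $\dim_s\shH(\nabla)=\chi(s)$.
\end{definition}

The torus $T$ acts on $\shH(\nabla)$ through automorphisms of the
twist. For $\xi\in\ft$ put
\[
Y_\xi=\{\gamma B\in G/B\mid\Ad(\gamma^{-1})\xi\in H^\circ\}.
\]
This set does not change if $\xi$ is multiplied by a non-zero scalar.
By (\ref{form a}) the value of a horizontal section at a special point
lies in $Y_\xi$, where $\xi$ is the residue of $A$. For regular $\xi$
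there is a unique $u(\xi)\in U^-$ with $\Ad(u(\xi)^{-1})\xi=\xi+y$,
and it depends algebraically on $\xi$.

\begin{lemma}\label{torsor}
If $\xi$ is not regular then $Y_\xi=\emptyset$. Over the regular locus
of $\ft$ the sets $Y_\xi$ form a $T$-torsor. For each $w\in W$ this
torsor has the section $\xi\mapsto w\,u(w^{-1}\xi)B$. In particular
$Y_\xi\subset U^-B/B$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset y+\fb$ be a Kostant slice. It consists of regular
elements and maps isomorphically to $\fg/\!/G$, and the action map
$B\times\Sigma\to H^\circ$ is an isomorphism because $G$ is adjoint
\cite{kostant1}, \cite{kostant2}. This gives the first statement. If
$\gamma B\in Y_\xi$, there is therefore a unique $b\in B$ with
$\Ad((\gamma b)^{-1})\xi=\xi+y$, depending algebraically on
$(\gamma,\xi)$. The element $t=\gamma b\,u(\xi)^{-1}$ centralizes
$\xi$, so it lies in $T$. It is the unique element of $T$ with
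$\gamma B=t\,u(\xi)B$. The listed flags lie in $Y_\xi$ by the
definition of $u$.
\end{proof}

For regular $\xi$ the closure of $Y_\xi$ is the toric variety of the
fan of Weyl chambers \cite{DPS}. We will not need this, but it
explains the computations of Section~\ref{sec higgs}.

The twists of real interest have trivial monodromy. If $C$ is smooth
and $\lambda_x\in\Lambda$ for $x\in D$, we write
$\shO(\sum\lambda_xx)$ for the $T$-bundle of this $\Lambda$-valued
divisor, with $\hbar=1$ and $\nabla=d$. A section is then just a map
$f:C\to G/B$. In a local trivialization near $x\in D$, with coordinate
$z$, we have
\[
s=z^{\lambda_x}f,\qquad A=-\lambda_x\,dz/z.
\]
By Lemma~\ref{torsor} there are no horizontal sections unless all
$\lambda_x$ are regular.

\begin{lemma}\label{dictionary}
Assume that $\lambda_x=w_x\lambda_x^+$ is regular for all $x\in D$.
The horizontal sections of $\shO(\sum\lambda_xx)$ correspond to those
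horizontal maps $f:C\to G/B$ that have value $w_xB$ and ramification
$\lambda_x^+-\varpi$ at each $x\in D$. In particular, the type $\br$
of a horizontal section satisfies
\begin{equation}\label{congruence}
\sum_ir_i\varpi_i+\sum_{x\in D}(\lambda_x-\varpi)\in\Lambda_0.
\end{equation}
\end{lemma}

\begin{proof}
The correspondence is a local statement at $x\in D$. After translating
by $w_x^{-1}$ we may assume that $\lambda=\lambda_x$ is dominant. If
$s$ is horizontal then $s(x)\in Y_\lambda\subset U^-B/B$. So under
either hypothesis we can write $f=uB$ and $s=vB$, with $u$ and
$v=z^\lambda uz^{-\lambda}$ meromorphic maps to $U^-$. Horizontality
away from $x$ gives $u^{-1}du=\sum_ic_iy_i\,dz$ for meromorphic
functions $c_i$, and for the lift $\tilde s=v$ we find
\[
a=\Big(\sum_iz^{1-\langle\alpha_i,\lambda\rangle}c_iy_i
-\lambda\Big)\frac{dz}{z}.
\]
If $s$ is horizontal, then $v$ is holomorphic and $c_i$ has order
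$\langle\alpha_i,\lambda\rangle-1$. As $\lambda$ is dominant and
regular, $u=z^{-\lambda}vz^\lambda$ is holomorphic with $u(x)=1$. So
$f$ has the stated value and ramification.

Conversely, let $u$ be holomorphic with $u(x)=1$, and let $c_i$ have
order $\langle\alpha_i,\lambda\rangle-1$. In the adjoint
representation $u$ is a sum of iterated integrals of the forms
$c_iy_i\,dz$. Its part of weight $-\beta$ therefore vanishes to order
at least $\langle\beta,\lambda\rangle$. Hence $v$ is holomorphic, and
the formula for $a$ shows that $s$ is horizontal. Finally,
(\ref{congruence}) is (\ref{admissible}) for $f$.
\end{proof}

\section{Deformation theory of horizontal sections}
\label{sec deformation}

Let $\shC\to S$ be a flat projective family of nodal curves over a
smooth variety, with $n$ disjoint sections in the smooth locus.
Suppose given a family of twists, that is, a function $\hbar$ on $S$,
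a $T$-bundle on $\shC$ and a relative $\hbar$-connection. The
condition $a\in H\otimes\Omega$ is closed on the relative scheme of
sections, and the other conditions in Definition~\ref{def section} are
open. Thus the horizontal sections on the fibers form a scheme $\shH$,
locally of finite type over $S$. The type is locally constant on
$\shH$, and simplicity is an open condition.

\begin{proposition}\label{regeneration}
Every irreducible component of a fiber of $\shH\to S$ through a point
$s$ has dimension at least $\chi(s)$. If $s$ is proper, then it has an
open neighborhood in $\shH$ that is flat over $S$ and consists of
proper sections. In particular, the set of points of $S$ over which
there is a simple proper section of given type is open.
\end{proposition}

\proof
(Cf.\ \cite{arinkin} for closely related deformation theory on smooth
curves.) Let $s$ be a horizontal section on the fiber $C$ over
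$0\in S$. Replacing $\tilde s$ by $\tilde s(1+\eps X)$, with
$\eps^2=0$, adds $\eps(\hbar\,dX+[a,X])$ to $a$. Since
$[H,\fb]\subset H$, we obtain a complex of sheaves in degrees $0$ and
$1$,
\[
\shK=\big[(\fg/\fb)_s\stackrel{\delta}{\longrightarrow}
(\fg/H)_s\otimes\Omega\big],\qquad \delta X=\hbar\,dX+[a,X].
\]
The tangent space to the fiber of $\shH$ at $s$ is $\HH^0(\shK)$.

The obstructions lie in $\HH^1(\shK)$. Indeed, let $R'\to R$ be a
small extension of local Artin $\shO_{S,0}$-algebras with kernel $I$,
and let a horizontal deformation of $s$ over $R$ be given. As $G/B$ is
smooth, it lifts to sections $s_\mu$ over $R'$ on the members of an
affine cover of $C$. The form (\ref{form a}) of $s_\mu$, taken modulo
$H$, is a local section $e_\mu$ of $(\fg/H)_s\otimes\Omega\otimes I$.
Two lifts $s_\mu,s_\nu$ differ by a section $X_{\mu\nu}$ of
$(\fg/\fb)_s\otimes I$, and $e_\mu-e_\nu=\delta X_{\mu\nu}$. Thus
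$(X_{\mu\nu},e_\mu)$ is a \v Cech cocycle. Its class in
$\HH^1(\shK)\otimes I$ is independent of the choices and functorial in
the extension. It vanishes if and only if a global horizontal lift
exists. By the usual argument (cf.\ \cite[I.2]{kollar}) it follows
that
\begin{equation}\label{presentation}
\widehat\shO_{\shH,s}\simeq
\widehat\shO_{S,0}[[x_1,\dots,x_{h^0}]]/(\varphi_1,\dots,\varphi_{h^1}),
\qquad h^j=\dim\HH^j(\shK).
\end{equation}

Next we show that $h^2=0$. Away from the ramification points of $s$
the component $a_{-1}$, divided by a local generator of $\Omega$, is
conjugate to $y$ under $T$. If $X$ takes values in $\fg_{-k}$ with
$k\ge1$, then $\delta X\equiv[a_{-1},X]$ modulo terms of height at
least $-k$. As $\ad y:\fg_{-k}\to\fg_{-k-1}$ is onto, induction on $k$
shows that $\delta$ is surjective there. So the cokernel of $\delta$
has finite support and no $H^1$. The kernel has no $H^2$ because $C$
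is a curve. Hence $h^2=0$.

We can now compute $h^0-h^1$ by Riemann--Roch. The bundle $(H/\fb)_s$
has rank $\ell$ and degree $|\br|-\ell\deg\Omega$, while $(\fg/H)_s$
has rank $N-\ell$. Therefore
\begin{align*}
h^0-h^1&=\chi\big((H/\fb)_s\big)-(N-\ell)\deg\Omega\\
&=|\br|+\ell(1-g)-N(2g-2+n)=\chi(s).
\end{align*}
Together with (\ref{presentation}) this proves the first statement. If
$s$ is proper, the $\varphi_j$ restrict to a regular sequence in
$\CC[[x_1,\dots,x_{h^0}]]$, so $\shH\to S$ is flat at $s$ and hence
near $s$. Nearby points are proper by the first statement and upper
semicontinuity of the fiber dimension. The last statement holds
because flat morphisms of finite type are open.
\qed

\section{Higgs fields and toric fibrations}\label{sec higgs}

In this section $\hbar=0$. Then $A$ is a global section of
$\ft\otimes\Omega$, and (\ref{form a}) contains no derivative. If
$A=\xi\theta$ for a local generator $\theta$ of $\Omega$, an
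unramified horizontal section is simply a section of the family
$x\mapsto Y_{\xi(x)}$. Multiplying a horizontal section by a regular
$T$-valued function does not change $a$.

We first produce ramification locally. Let $\shO$ be the local ring of
a curve at a smooth point that is not special, let $z$ be a
uniformizer, and write $A=\xi\,dz$ with $\xi\in\ft\otimes\shO$.

\begin{lemma}\label{local models}
{\rm 1)}\ \ Suppose that $\xi(0)$ is regular and that $\sigma$ is an
unramified horizontal germ. For $\eps\in\Lambda$ the germ
$z^{-\eps}\sigma$ is horizontal with ramification $\eps^+$.
\smallskip

\noindent
{\rm 2)}\ \ Suppose that exactly one positive root $\beta$ vanishes on
$\xi(0)$, and that $\beta(\xi)$ has a simple zero. Then every
horizontal germ is ramified, and for each $i$ there is one with
ramification $\varpi_i$.
\end{lemma}

\proof
1) Write $\eps=w\mu$ with $\mu$ dominant, and put $u=u(w^{-1}\xi)$. By
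Lemma~\ref{torsor} we may assume $\sigma=wuB$. Then $z^{-\eps}\sigma$
has the lift $wz^{-\mu}uz^\mu$, which is regular because $\mu$ is
dominant. For this lift
\[
a=\Ad(z^{-\mu})(w^{-1}\xi+y)\,dz
=\Big(w^{-1}\xi+\sum_jz^{\langle\alpha_j,\mu\rangle}y_j\Big)dz.
\]

2) The first claim holds because $Y_{\xi(0)}=\emptyset$. For the
second, note that the orbit $W\beta$ spans $\ft^*$. After conjugating
$\xi$ by an element of $W$ we may thus assume
$\langle\beta,\varpi_i\rangle>0$. It suffices to show that
\[
\eta=\xi+zy_i+\sum_{j\ne i}y_j
\]
is conjugate to $\xi$ under $U^-(\shO)$, for if $\Ad(u^{-1})\xi=\eta$
then $uB$ is the required germ.

Let $\fn$ be the $\shO$-module spanned by the $y_\gamma$ with
$\langle\gamma,\varpi_i\rangle=0$ and the $zy_\gamma$ with
$\langle\gamma,\varpi_i\rangle>0$. It is a Lie algebra stable under
$\ad\xi$, and $\eta\in\xi+\fn$. Go through the positive roots $\gamma$
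in order of increasing height. If $c$ is the current coefficient of
$y_\gamma$, conjugation by $\exp(-c\,\gamma(\xi)^{-1}y_\gamma)$
removes this term and changes only terms belonging to roots of greater
height. We must check that $c/\gamma(\xi)\in\shO$. For
$\gamma\ne\beta$ this is clear since $\gamma(\xi)$ is a unit. All the
steps before $\beta$ are conjugations by elements of $\exp\fn$, so
they preserve $\xi+\fn$. When we reach $\beta$, its coefficient is
therefore divisible by $z$, as needed.
\qed
\medskip

From now on we fix an elliptic curve $E$ and points $p,q\in E$ such
that $p-q$ is not torsion. Twists on $E$ are taken with respect to
$D=\{p,q\}$.

\begin{proposition}\label{higgs block}
For each $i$ there is a twist on $E$ with $\hbar=0$ that has a simple
proper horizontal section of type $(\dim G)\,\be_i$.
\end{proposition}

\proof
The sections of $\Omega\simeq\shO_E(p+q)$ form a pencil without base
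points. Let $\theta_0,\theta_1$ be a basis, and take
$A=\xi_0\theta_0+\xi_1\theta_1$ for general $\xi_0,\xi_1\in\ft$.
Distinct positive roots are not proportional, so the $N$ ratios
$\beta(\xi_0):\beta(\xi_1)$ are distinct and avoid any given finite
set. Hence the zeros of the forms $\beta(A)$, $\beta>0$, are simple
and make up a set $Z\subset E\setminus\{p,q\}$ of $2N$ distinct
points. Choose $\ell$ further points $x_1,\dots,x_\ell$ of
$E\setminus\{p,q\}$, and linearly independent elements
$\eps_1,\dots,\eps_\ell\in W\varpi_i$.

Near each point of $Z$ choose a horizontal germ with ramification
$\varpi_i$ by Lemma~\ref{local models},(2). Near $x_j$ take
$z^{-\eps_j}\sigma_j$ with $\sigma_j$ unramified, which has
ramification $\varpi_i$ by Lemma~\ref{local models},(1). Near all
other points take unramified germs. These germs are defined on Zariski
open sets, which we shrink so that the overlaps contain no
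ramification point. By Lemma~\ref{torsor} they differ on the overlaps
by a $T$-valued cocycle. This cocycle defines a $T$-bundle $\shL$, and
the germs glue to a simple horizontal section $s$ for the twist
$(\shL,A,0)$. Its type is $(2N+\ell)\be_i=(\dim G)\be_i$, so
$\chi(s)=\ell$.

To see that $s$ is proper, we show that every horizontal section $s'$
that is close to $s$ in the classical topology lies in the orbit $Ts$.
Take small disjoint discs around the ramification points of $s$. Then
$s'$ has exactly one ramification point in each disc and no others. In
the disc around a point of $Z$ this must be the point of $Z$ itself,
by Lemma~\ref{local models},(2). In the disc around $x_j$ call it
$x_j'$.

By Lemma~\ref{torsor} we have $s'=\psi s$ for a rational map $\psi$
from $E$ to $T$ that is regular wherever both sections are unramified.
On the boundaries of the discs $\psi$ is close to $1$. By the argument
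principle the orders of $\psi$ in each disc add up to $0\in\Lambda$.
So $\psi$ is regular at the points of $Z$, and also at $x_j$ if
$x_j'=x_j$. If $x_j'\ne x_j$ then $s'=\psi z^{-\eps_j}\sigma_j$ is
unramified at $x_j$, so $\psi$ has order $\eps_j$ there. Thus the
divisor of $\psi$ is
\[
\sum_j\eps_j\,(x_j-x_j').
\]
Fix characters $m_j$ of $T$ with $\langle m_j,\eps_k\rangle\ne0$
exactly for $k=j$. Applying $m_j$ to $\psi$ shows that $x_j-x_j'$ is
annihilated by $\langle m_j,\eps_j\rangle$ in the group $E$. As the
discs are small, $x_j'=x_j$. Hence $\psi$ is regular everywhere, and
so it is constant.
\qed

\section{Density of connections with trivial monodromy}
\label{sec density}

Let $\shG$ be the group of isomorphism classes of line bundles of
degree $0$ on $E$ together with a connection having at most
logarithmic poles at $p$ and $q$. It is a connected commutative
algebraic group, namely an extension of
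$\operatorname{Pic}^0(E)\simeq E$ by $H^0(E,\Omega)$. Let
$\tau\in\shG$ be the class of $(\shO_E(q-p),d)$.

\begin{lemma}\label{density}
For every integer $e>0$ the subgroup generated by $e\tau$ is Zariski
dense in $\shG$.
\end{lemma}

\proof
Let $\Gamma$ be the closure of this subgroup. It surjects onto $E$
because $p-q$ is not torsion. It surjects onto $\GG_a$ under the
residue at $p$, because $\tau$ has non-zero residue. The kernel
$E^\natural\subset\shG$ of the residue is the group of line bundles
with regular connection. As observed by Serre, it is biholomorphic to
$(\CC^*)^2$, by taking monodromy. So it is connected of dimension two
and contains no complete curve.

Put $\Gamma'=\Gamma\cap E^\natural$. If the image of $\Gamma'$ in $E$
were finite, then $\Gamma/\Gamma'\simeq\GG_a$ would surject onto an
elliptic curve. Hence $\Gamma'$ surjects onto $E$. If $\Gamma'$ had
dimension one, it would be finite over $E$ and therefore complete.
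Thus $\Gamma'=E^\natural$, and $\Gamma=\shG$.
\qed

\begin{definition}
A pair $(\lambda,\lambda')\in\Lambda^2$ is an \emph{$i$-link} if the
twist $\shO(\lambda'q-\lambda p)$ on $E$ has a simple proper
horizontal section of type $(\dim G)\,\be_i$.
\end{definition}

We want to string together arbitrarily many links. For the constant in
the main theorem to be independent of the genus, the coweights
occurring along the way have to remain bounded.

\begin{proposition}\label{links}
There are a finite set $F\subset\Lambda$ of regular coweights and an
element $\lambda_0\in F\cap(\varpi+\Lambda_0)$ with the following
property. For any sequence $i_1,\dots,i_g$ in $\{1,\dots,\ell\}$ there
exist $\lambda_1,\dots,\lambda_g\in F$ such that
$(\lambda_{v-1},\lambda_v)$ is an $i_v$-link for $v=1,\dots,g$.
\end{proposition}

\proof
For $\nu\in\Lambda$ let $\shP_\nu$ be the space of twists on $E$ whose
$T$-bundle has degree $\nu$. Since $H^1(E,\Omega)=0$, every $T$-bundle
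has an $\hbar$-connection for every $\hbar$. So $\shP_\nu$ is a bundle
of affine spaces, modeled on $\ft\otimes H^0(E,\Omega)$, over the
product of the $\hbar$-line with $\ell$ components of
$\operatorname{Pic}(E)$. It is smooth and irreducible, and Poincar\'e
bundles provide a family of twists over it. The locus $\shP^1_\nu$
where $\hbar=1$ is a torsor under $\Lambda\otimes\shG\simeq\shG^\ell$.

Let $\nu_i$ be the degree of the twist in Proposition~\ref{higgs
block}. Applying $w\in W$ to the bundle, the Higgs field and the
section gives a twist of degree $w\nu_i$ with the same property. By
Proposition~\ref{regeneration} the twists having a simple proper
section of type $(\dim G)\be_i$ thus form a non-empty open subset of
$\shP_{w\nu_i}$. This subset contains points with $\hbar\ne0$. It is
stable under rescaling $(\nabla,\hbar)$, which only rescales $a$.
Hence it meets $\shP^1_{w\nu_i}$ in a non-empty open set $U_{i,w}$.

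Enumerate $W=\{w_1,\dots,w_m\}$. Let $\Sigma_i$ be the set of partial
sums $w_1\nu_i+\dots+w_k\nu_i$ for $0\le k\le m$, and put
$\Sigma=\Sigma_1+\dots+\Sigma_\ell$. The sum for $k=m$ is zero, since
it is $W$-invariant. Consider the conditions
\begin{equation}\label{open conditions}
\shO\big((\lambda+\sigma+w\nu_i)q-(\lambda+\sigma)p\big)\in U_{i,w}
\qquad(\sigma\in\Sigma,\ w\in W,\ 1\le i\le\ell)
\end{equation}
on $\lambda\in\Lambda$. The twist on the left is the translate by
$\lambda\otimes\tau$ of a twist that does not depend on $\lambda$. So
each of these finitely many conditions asks that $\lambda\otimes\tau$
lie in a non-empty open subset of the irreducible variety
$\Lambda\otimes\shG$. For $e=[\Lambda:\Lambda_0]$ the set
$(\varpi+e\Lambda)\otimes\tau$ is Zariski dense by
Lemma~\ref{density}. Hence (\ref{open conditions}) holds for some
$\lambda=\lambda_0\in\varpi+\Lambda_0$.

Put $F=\lambda_0+\Sigma$. Then $(\lambda,\lambda+w\nu_i)$ is an
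$i$-link for all $\lambda\in F$ and all $i$ and $w$. In particular the
elements of $F$ are regular. Given $i_1,\dots,i_g$, define
$\lambda_v=\lambda_{v-1}+w_k\nu_{i_v}$, where $k$ is the number of
occurrences of $i_v$ among $i_1,\dots,i_v$, taken modulo $m$. Then
$\lambda_v\in F$ for all $v$.
\qed

\section{Rational ends}

A dominant coweight $\mu\in\Lambda$ is the highest weight of an
irreducible representation $V_\mu$ of the simply connected Langlands
dual group $\check G$. We need the following known result.

\begin{theorem}[Rybnikov]\label{gaudin}
Let $x_1,\dots,x_m\in\PP^1$ be distinct, and let
$\mu_1,\dots,\mu_m\in\Lambda$ be dominant. The horizontal maps
$\PP^1\to G/B$ with ramification $\mu_j$ at $x_j$ and no other
ramification form finitely many $G$-orbits. There is at least one if
$V_{\mu_1}\otimes\dots\otimes V_{\mu_m}$ contains a non-zero
$\check G$-invariant vector.
\end{theorem}

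Let us explain how this relates to the published formulation. Choose
$\infty$ different from the $x_j$. By the Main Theorem of
\cite{rybnikov}, the monodromy-free $G$-opers with regular
singularities at $x_1,\dots,x_m,\infty$ and residue $-\mu_j-\varpi$ at
$x_j$ are in bijection with the joint eigenvalues of the Gaudin
algebra on the highest weight vectors of $\bigotimes_jV_{\mu_j}$. The
residue at $\infty$ records the highest weight of the eigenvector, and
the invariant vectors give the opers that are regular at $\infty$
\cite[\S2]{frenkel}. Finally, flat trivializations identify the latter
opers with the $G$-orbits of horizontal maps having the stated
ramification, by \cite[Lemma~1.2]{frenkel}.

\begin{lemma}\label{invariants}
For every dominant $\mu$ there is a number $k_0$ such that
$V_\mu\otimes\bigotimes_iV_{\varpi_i}^{\otimes k_i}$ contains a
non-zero invariant whenever $\bk\in\NN^\ell$ satisfies $|\bk|\ge k_0$
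and $\mu+\sum_ik_i\varpi_i\in\Lambda_0$.
\end{lemma}

\proof
This is a standard application of Laplace's method. Let $K$ be a
compact form of $\check G$. Let $\varphi$ and $\varphi_i$ be the
characters of $V_\mu$ and $V_{\varpi_i}$, divided by their dimensions.
The dimension of the space of invariants is a positive multiple of
\[
I=\int_K\varphi\prod_i\varphi_i^{k_i}.
\]
By the congruence, the integrand is invariant under the center of $K$.
Away from the center $|\varphi_i|<1$, since only central elements act
by scalars on $V_{\varpi_i}$. So the complement of a neighborhood of
the center contributes an amount exponentially small in $|\bk|$. Near
the identity
\[
\varphi_i(\exp X)=\exp\big(-b_i|X|^2+O(|X|^3)\big),\qquad b_i>0,
\]
because the Lie algebra of $K$ is simple. Put $\kappa=\sum_ik_ib_i$
and substitute $X=\kappa^{-1/2}X'$. Dominated convergence shows that
$\kappa^{\dim K/2}I$ tends to a positive limit as $|\bk|\to\infty$.
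\qed

\begin{proposition}\label{ends}
For every regular $\lambda\in\Lambda$ there is a number $k_0(\lambda)$
with the following property. If $|\bk|\ge k_0(\lambda)$ and
$\sum_ik_i\varpi_i+\lambda-\varpi\in\Lambda_0$, then the twist
$\shO(\lambda\infty)$ on $(\PP^1,\infty)$ has a simple proper
horizontal section of type $\bk$.
\end{proposition}

\proof
Write $\lambda=w\lambda^+$ and apply Lemma~\ref{invariants} to
$\mu=\lambda^+-\varpi$. By Theorem~\ref{gaudin} there is a horizontal
map with ramification $\mu$ at $\infty$ whose other ramification
points are $|\bk|$ distinct points, $k_i$ of them with ramification
$\varpi_i$. A translate of this map has value $wB$ at $\infty$. By
Lemma~\ref{dictionary} it defines a simple horizontal section $s$ of
type $\bk$.

Consider the morphism sending a simple section of type $\bk$ to the
zero divisors of $\partial_1,\dots,\partial_\ell$. Its target has
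dimension $|\bk|$. By Lemma~\ref{dictionary} and Theorem~\ref{gaudin}
each fiber is a finite union of orbits of $wBw^{-1}$. So the space of
horizontal sections has dimension at most $|\bk|+N+\ell=\chi(s)$ at
$s$. Equality holds by Proposition~\ref{regeneration}.
\qed

\section{The Main Theorem}

We can now put the pieces together. As usual, a statement holds for a
\emph{general} curve of genus $g$ if it holds on a non-empty Zariski
open subset of the moduli space.

\begin{theorem}\label{main}
For every simple group $G$ of adjoint type there is a constant $c(G)$
with the following property. Let $g\ge0$, and let $\br\in\NN^\ell$ be
admissible with
\begin{center}\fbox{
$\rho(g,\br)=|\br|-g\dim G\ \ge\ c(G).$}
\end{center}
Then for a general curve $C$ of genus $g$ the scheme $\Hor_\br(C)$ has
an irreducible component of the expected dimension
$\dim G+\rho(g,\br)$, whose general member is simple.

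If $\rho(g,\br)<0$, then $\Hor_\br(C)$ has no component of the
expected dimension, for any curve $C$ of genus $g$.
\end{theorem}

\begin{corollary}
The least value of $|\br|$ for which $\Hor_\br(C)$ has a component of
the expected dimension, for a general curve $C$ of genus $g$, is
$g\dim G+O(1)$. The same is true if $\br$ is required to be a multiple
of a given $\be_i$.
\end{corollary}

Indeed, every multiple of $[\Lambda:\Lambda_0]\,\be_i$ is admissible.

\begin{remark}
1)\ \ For $\ell\ge2$ the scheme $\Hor_\br(C)$ need not be empty when
$\rho(g,\br)<0$. The principal $\PGL_2\subset G$ gives an unramified
horizontal map $\PP^1\to G/B$. Composing it with a pencil of minimal
degree on $C$ gives $|\br|=3\ell g+O(1)$, and $3\ell<\dim G$. We make
no claim about components of excess dimension.\\
2)\ \ For $\ell\ge2$ and $g\ge2$ the simple maps in the theorem are
not multiple covers. At a ramification point of a covering all the
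$\partial_i$ would vanish, and a general curve is not a non-trivial
\'etale cover.\\
3)\ \ One cannot always take $c(G)=0$. If $g=1$ and $\rho(g,\br)=0$, a
component of the expected dimension would have a dense $G$-orbit. Its
non-empty set of ramification points would then be invariant under the
translations of $C$.
\end{remark}

\noindent
\emph{Proof of the theorem.}
The last statement is Lemma~\ref{orbits}. For the first we build a
proper section on a chain of curves and then smooth it.\\[1ex]
{\sl 1) Distribution of the ramification.} Let $F$ and $\lambda_0$ be
as in Proposition~\ref{links}. Choose a multiple $k_0$ of
$[\Lambda:\Lambda_0]$ that is at least $\dim G$ and at least
$k_0(\pm\lambda)$ for all $\lambda\in F$. Put $c(G)=(\ell+1)k_0$.

A vector in $\NN^\ell$ with sum at least $\ell k_0$ has an entry that
is at least $k_0$. So if $\rho(g,\br)\ge c(G)$, we can subtract
$\dim G$ from an entry of $\br$ a total of $g$ times, and then
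subtract $k_0$ once. This gives a decomposition
\[
\br=\bk'+(\dim G)(\be_{i_1}+\dots+\be_{i_g})+\bk'',
\]
where $\bk'=k_0\be_j$ for some $j$, and $\bk''\in\NN^\ell$ satisfies
$|\bk''|\ge k_0$. Note that $|\bk'|+|\bk''|=\rho(g,\br)$. Let
$\lambda_1,\dots,\lambda_g\in F$ be the coweights attached to
$i_1,\dots,i_g$ by Proposition~\ref{links}.\\[1ex]
{\sl 2) Construction of the family.} Let $X=C_0\cup\dots\cup C_{g+1}$
be a chain in which $C_0$ and $C_{g+1}$ are copies of $\PP^1$ and the
other components are copies of $E$. The node $n_v=C_v\cap C_{v+1}$ is
the point $q$ of $C_v$ and the point $p$ of $C_{v+1}$, where on the
two rational components we use $\infty$ instead. Choose a projective
smoothing $\shC\to S$ of $X$ over a smooth pointed curve $(S,0)$, with
smooth total space and with $X$ as its only singular fiber.

Define $h_v\in\Lambda$ by $h_0=0$ and $h_{v+1}=h_v+\lambda_v$, and put
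\[
\shL=\shO_\shC\Big(\sum_vh_vC_v\Big).
\]
Away from $X$ this $T$-bundle is trivial. The trivial relative
connection extends to a connection on $\shL$ with values in
$\omega_{\shC/S}$. Indeed, let $t$ be a parameter at $0\in S$. At a
smooth point of $X$ the local equation $t$ has relative differential
zero. At $n_v$ choose coordinates with $zz'=t$, where $z$ restricts to
a coordinate on $C_v$. Then the connection form is
\[
A=-h_{v+1}\frac{dz}{z}-h_v\frac{dz'}{z'}
=-\lambda_v\frac{dz}{z}=\lambda_v\frac{dz'}{z'}.
\]
We have obtained a family of twists with $\hbar=1$ and $D=\emptyset$
that is trivial on the smooth fibers. Multiplication by $t^{h_v}$
respects the relative connection and subtracts $h_v$ from all
coefficients of the divisor. So the restrictions to the components
$C_0$, $C_v$ for $1\le v\le g$, and $C_{g+1}$ are
\[
\shO(\lambda_0\infty),\qquad
\shO(\lambda_vq-\lambda_{v-1}p),\qquad
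\shO(-\lambda_g\infty).
\]
Denote the corresponding schemes of horizontal sections by
$\shH_0,\dots,\shH_{g+1}$.\\[1ex]
{\sl 3) Sections on the components.} For $1\le v\le g$ the pair
$(\lambda_{v-1},\lambda_v)$ is an $i_v$-link, so there is a simple
proper $s_v\in\shH_v$ of type $(\dim G)\be_{i_v}$. Since $k_0\varpi_j$
and $\lambda_0-\varpi$ lie in $\Lambda_0$, Proposition~\ref{ends}
gives a simple proper $s_0\in\shH_0$ of type $\bk'$. For the last
component we apply (\ref{congruence}) to $s_1,\dots,s_g$ and find
\[
\lambda_0-\lambda_g\equiv(\dim G)(\varpi_{i_1}+\dots+\varpi_{i_g})
\pmod{\Lambda_0}.
\]
As $\br$ is admissible, it follows that
\[
\sum_ik_i''\varpi_i-\lambda_g-\varpi\equiv
\sum_ir_i\varpi_i-\lambda_0-\varpi\equiv-2\varpi\equiv0
\pmod{\Lambda_0}.
\]
So Proposition~\ref{ends} also gives a simple proper
$s_{g+1}\in\shH_{g+1}$ of type $\bk''$.\\[1ex]
{\sl 4) Gluing.} A horizontal section on $X$ is a tuple in
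$\prod_v\shH_v$ whose entries agree at the nodes. For an arbitrary
tuple both values at $n_v$ lie in the $T$-torsor $Y_{\lambda_v}$.
Taking their ratios defines a morphism
\[
\Phi:\prod_{v=0}^{g+1}(\shH_v)_{\mathrm{red}}\longrightarrow T^{g+1},
\]
and the horizontal sections on $X$ are the points of $\Phi^{-1}(1)$.
Let $T^{g+1}$ act on the factors with $v\ge1$. Then $\Phi$ is
equivariant, and the induced action on the target is simply transitive
because $X$ is a chain. Hence the source is isomorphic to
$\Phi^{-1}(1)\times T^{g+1}$.

After translating $s_1,\dots,s_{g+1}$ by elements of $T$, we thus
obtain a simple horizontal section $s$ of type $\br$ on $X$. The
dimension of the space of horizontal sections at $s$ is
\[
(|\bk'|+N+\ell)+g\ell+(|\bk''|+N+\ell)-(g+1)\ell
=\rho(g,\br)+\dim G=\chi(s).
\]
So $s$ is proper.\\[1ex]
{\sl 5) Smoothing.} By Proposition~\ref{regeneration} some smooth
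fiber $C$ of $\shC\to S$ has a simple proper section of type $\br$.
The twist on $C$ is trivial, so this is a simple point of
$\Hor_\br(C)$ at which the dimension is the expected one. Now apply
Proposition~\ref{regeneration} again, to the trivial twist on a family
of smooth curves that contains $C$ and whose smooth irreducible base
dominates the moduli space. It shows that the same holds for a general
curve of genus $g$.
\qed

\section{Examples: minimal surfaces in spheres}\label{sec examples}

A branched conformal minimal immersion $\phi:C\to S^{2n}$ into the
unit sphere is \emph{superminimal} if the derivatives
$\partial^k\phi/\partial z^k$, $k\ge1$, span an isotropic subspace of
$\CC^{2n+1}$ at each point. It is \emph{linearly full} if its image
lies in no hyperplane.

Take $G=\SO_{2n+1}$. A horizontal map $C\to G/B$ is a flag of
isotropic subbundles $F_1\subset\dots\subset F_n$ of $\shO_C^{2n+1}$,
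with $F_j$ of rank $j$, for which differentiation induces non-zero
maps
\[
\partial_j:F_j/F_{j-1}\longrightarrow(F_{j+1}/F_j)\otimes\omega_C,
\qquad j=1,\dots,n.
\]
Here $F_0=0$ and $F_{n+1}=F_n^\perp$. We use the classical twistor
correspondence \cite{calabi}, \cite{barbosa}, \cite{bryant3}. Let
$\phi(x)$ be the real unit vector orthogonal to $F_n(x)$, with its
sign fixed by the orientation. Then $\phi$ is a linearly full branched
superminimal immersion of area $4\pi d$, where $\deg F_n=-2d$. Up to
sign, every such immersion arises from a unique horizontal map. Let
$\shM_d(C)$ be the space of the resulting maps $x\mapsto F_n(x)$ to
the isotropic Grassmannian. This is the usual moduli space of linearly
full superminimal maps of degree $d$, taken up to sign.

\begin{corollary}\label{spheres}
For every $n\ge2$ there is a constant $c_n$ such that the following
holds for all integers $g\ge0$ and $d\ge n^2g/2+c_n$. A general
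compact Riemann surface $C$ of genus $g$ has a linearly full,
unbranched, conformal superminimal immersion into $S^{2n}$ of area
$4\pi d$. Such immersions are dense in a component of $\shM_d(C)$ of
dimension $2d+n^2(1-g)$.

If $d<n^2g/2+n(n+1)/2$, then $\shM_d(C)$ has no component of this
dimension, for any $C$.
\end{corollary}

\proof
We have $r_j=2g-2+\deg(F_{j+1}/F_j)-\deg(F_j/F_{j-1})$, and
$F_{n+1}/F_n$ has degree zero. Hence
\begin{equation}\label{area}
\sum_{j=1}^nj\,r_j=2d+n(n+1)(g-1).
\end{equation}
Let $\br=r_1\be_1$, with $r_1$ the right-hand side of (\ref{area}).
This type is admissible, since $r_1$ is even and
$[\Lambda:\Lambda_0]=2$. As $\dim G=n(2n+1)$, we get
\[
\rho(g,\br)=2d-n^2g-n(n+1),\qquad \dim G+\rho(g,\br)=2d+n^2(1-g).
\]
So Theorem~\ref{main} applies with $c_n=\big(c(G)+n(n+1)\big)/2$.

For a local holomorphic section $v$ of $F_n$, differentiating
$(v,\phi)=0$ gives $(v,\partial\phi)=-(\partial v,\phi)$. Since $\phi$
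spans $F_n^\perp/F_n$, it follows that $\partial\phi\ne0$ wherever
$\partial_n\ne0$. Our maps have $r_n=0$, so they are unbranched.

Where $\partial_j\ne0$, the bundle $F_{j-1}$ is the kernel of the
derivative $F_j\to(\shO_C^{2n+1}/F_j)\otimes\omega_C$. Descending
induction on $j$ shows that the conditions $r_n=\dots=r_2=0$ define an
open subset of $\shM_d(C)$, on which the whole flag depends
algebraically on $F_n$. Hence the component of $\Hor_\br(C)$ provided
by the theorem is dense in a component of $\shM_d(C)$.

Finally, $G$ acts on $\shM_d(C)$ with finite stabilizers by the proof
of Lemma~\ref{orbits}. So all components have dimension at least
$n(2n+1)$, which gives the last statement.
\qed
\medskip

For the second example give $S^6$ the almost complex structure
$J_x(v)=x\times v$ defined by the cross product of the imaginary
octonions. A linearly full pseudoholomorphic curve in $S^6$ has null
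torsion if and only if it is superminimal \cite{BVW}.

\begin{corollary}
There is a constant $c'$ such that for all integers $g\ge0$ and
$d\ge8g+c'$ a general compact Riemann surface of genus $g$ has an
unbranched, linearly full pseudoholomorphic immersion into $S^6$ of
null torsion and area $4\pi d$. These immersions include a family of
complex dimension $d+8(1-g)$.
\end{corollary}

\proof
Take $G=G_2\subset\SO_7$, with $\alpha_1$ short and $\alpha_2$ long.
The weights of $\CC^7$ are $2\alpha_1+\alpha_2$, $\alpha_1+\alpha_2$,
$\alpha_1$, $0$ and their negatives. Thus a horizontal map of type
$(r_1,r_2)$ for $G_2$ is a horizontal map of type $(r_1,r_2,r_1)$ for
$\SO_7$. Every type is admissible for $G_2$, since
$\Lambda=\Lambda_0$. We take $\br=(0,d+6g-6)$, so that
\[
\rho(g,\br)=d-8g-6,\qquad\dim G+\rho(g,\br)=d+8(1-g),
\]
and apply Theorem~\ref{main} with $c'=c(G_2)+6$. The associated maps
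$\phi$ have area $4\pi d$ by (\ref{area}), and they are unbranched
because $r_1=0$.

It remains to recall why they are pseudoholomorphic \cite{bryant2}.
Lift the flag locally to a smooth map to the compact form of $G_2$. In
this frame $\phi$ is a unit vector of weight zero. The vector
$\bar\partial\phi$ lies in $F_3$ and is Hermitian orthogonal to $F_2$,
so it has weight $\alpha_1$. The cross product with $\phi$ acts on
this weight space by a fixed one of the scalars $\pm\sqrt{-1}$. Hence
$\phi$ or $-\phi$ is pseudoholomorphic.
\qed

\end{document}
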